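\documentclass[twoside,12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\idx}{\operatorname{Index}}

\begin{document}

\title[The Amann--Zehnder theorem for $p$-Laplace problems]
{A short proof of the Amann--Zehnder theorem for $p$-Laplace problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cingolani, Degiovanni and Vannella found a nontrivial solution for
Dirichlet problems driven by the $p$-Laplace or the $p$-area operator,
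with an asymptotically $p$-linear right hand side, resonant or not.
A short proof of their theorems is given for every $1<p<\infty$.
It needs neither $C^{1,\beta}$ regularity nor a reduced functional,
and it applies to Lipschitz domains.
\end{abstract}
\maketitle


\section{Introduction}
A classical theorem of Amann and Zehnder~\cite{AZ} concerns the
Dirichlet problem for $-\Delta u=g(u)$, with $g(0)=0$.
It provides a nonzero solution when $g'$ tends at infinity to a number
outside the spectrum of $-\Delta$ and an eigenvalue separates this
number from $g'(0)$.
In the later proofs of Chang~\cite{Ch81} and of Lazer and
Solimini~\cite{LS}, the behavior at infinity creates topology in a
certain degree, and the origin has the wrong Morse index to account
for it.

This paper deals with the quasilinear analogue
\begin{equation}
\label{eq:P}
\left\{
\begin{array}{ll}
-\operatorname{div}\left[\left(\kappa^2+|\nabla u|^2\right)^{\frac{p-2}{2}}
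\nabla u\right]=g(u) &\qquad\text{in $\Omega$}\,,\\
\noalign{\medskip}
u=0 &\qquad\text{on $\partial\Omega$}\,.
\end{array}
\right.
\end{equation}
Throughout, $\Omega\subseteq\R^N$, $N\geq1$, is a bounded open set with
Lipschitz boundary, $1<p<\infty$, $\kappa\geq0$, and $g\in C^1(\R)$
satisfies
\begin{itemize}
\item[$(a)$]
$g(0)=0$, and $g(s)/(|s|^{p-2}s)$ has a finite limit $\lambda$ as
$|s|\to\infty$.
\end{itemize}
Let $X=W^{1,p}_0(\Omega)$, with norm $\|u\|=\|\nabla u\|_p$.
Solving~\eqref{eq:P} weakly means finding a critical point of
$f\in C^1(X)$, where
\begin{gather*}
f(u)=\int_\Omega\Psi(\nabla u)\,dx-\int_\Omega G(u)\,dx\,,\\
\Psi(\xi)=\frac1p\left[(\kappa^2+|\xi|^2)^{\frac p2}-\kappa^p\right]\,,
\qquad G(s)=\int_0^s g(t)\,dt\,.
\end{gather*}

At infinity, $\lambda$ is compared with the numbers
$\lambda_0=-\infty$ and
\[
\lambda_m=\inf\Bigl\{\sup_{u\in A}\|u\|^p:\
A=-A\subseteq M,\ \idx(A)\geq m\Bigr\}\,,\qquad m\geq1\,.
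\]
Here $M=\{u\in X:\|u\|_p=1\}$, and $\idx$ is the Fadell--Rabinowitz
index~\cite{FR}, recalled in Section~\ref{sect:main}.
In particular $\lambda_1=\inf_M\|u\|^p>0$.
For $m\geq 1$ these numbers belong to the set $\sigma(-\Delta_p)$ of
Dirichlet eigenvalues of the $p$-Laplacian, and they tend to $+\infty$
(see~\cite{PAO}).
These two facts serve only to ensure that the integer $m_\infty$ below
exists.

At the origin, suppose first that $\kappa>0$ or $p\geq2$.
Then $\Psi$ is of class $C^2$ and $\Psi''(0)=\nu\,\mathrm{Id}$, where
$\nu=\kappa^{p-2}$ ($\nu=1$ if $p=2$). Put
\[
Q_0(w)=\nu\|\nabla w\|_2^2-g'(0)\|w\|_2^2\,,
\qquad w\in W^{1,2}_0(\Omega)\,.
\]
The Morse index $m(f,0)$ and the large Morse index $m^*(f,0)$ are the
suprema, possibly infinite, of $\dim V$ over the subspaces $V$ on which
$Q_0$ is negative definite and negative semidefinite, respectively.
In the remaining case $\kappa=0$, $p<2$, both are defined to be $0$.

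The following two theorems were proved by Cingolani, Degiovanni and
Vannella~\cite[Theorems~1.1 and~1.2]{CDV} for $\partial\Omega$ of
class~$C^{1,\alpha}$.
\begin{thm}
\label{thm:nonres}
Let $(a)$ hold with $\lambda\notin\sigma(-\Delta_p)$, and define
$m_\infty$ by $\lambda_{m_\infty}<\lambda<\lambda_{m_\infty+1}$.
Then~\eqref{eq:P} has a nonzero weak solution, provided that
\[
m_\infty\notin[m(f,0),m^*(f,0)]\,.
\]
\end{thm}
\begin{thm}
\label{thm:res}
Let $(a)$ hold, together with one of the conditions
\begin{itemize}
\item[$(b_-)$]
$pG(s)-g(s)s\to-\infty$ as $|s|\to\infty$;
\item[$(b_+)$]
$pG(s)-g(s)s\to+\infty$ as $|s|\to\infty$, and $p\leq2$ or $\kappa=0$.
\end{itemize}
Define $m_\infty$ by
$\lambda_{m_\infty}<\lambda\leq\lambda_{m_\infty+1}$ under $(b_-)$ and by
$\lambda_{m_\infty}\leq\lambda<\lambda_{m_\infty+1}$ under $(b_+)$.
Then~\eqref{eq:P} has a nonzero weak solution, provided that
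\[
m_\infty\notin[m(f,0),m^*(f,0)]\,.
\]
\end{thm}

The main difficulty is to relate the topology of $f$ near $0$ to the
form $Q_0$.
No growth condition is imposed on $g'$, and for $p<2$ the matrix
$\Psi''(\nabla u)$ degenerates where $\nabla u$ is large.
In~\cite{CDV}, which builds on~\cite{CV,La}, this is overcome by
constructing a reduced functional on a finite dimensional space.
The construction rests on uniform $C^{1,\beta}$ estimates up to the
boundary~\cite{Li} and on a comparison of $C^1$ and $W^{1,p}$ local
minimizers.
One then shows that the reduced functional has the same critical groups
as $f$ and, for $\kappa>0$, that it is of class $C^2$.
The case $\kappa=0$, $p>2$ needs a further argument, based on the
homotopy invariance of critical groups.
We know of no other proof of the full statements.
A nonresonant result for $p>2$ had been obtained in~\cite{CD}, and
systems with exponents at least $2$ are treated in~\cite{Bo}.

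None of these steps is needed here.
We work directly with the open set $\{f<0\}$ and dominate $f$ by a
convex functional that touches it at a given point $u$.
A truncation followed by a convex minimization replaces $u$, without
raising the energy, by a function which is small as a pointwise
multiplier of $W^{1,p}$.
By convexity, a partition of unity turns these replacements into a
deformation.
In the multiplier norm, $f$ has near $0$ the convexity and concavity
that $Q_0$ predicts, and two elementary topological lemmas finish the
local analysis.

\begin{rem}
Several ideas are borrowed.
Studying a critical point in a finer topology goes back
to~\cite{BN,Ch94}, where the finer space is $C^1$.
The two estimates of Section~\ref{sect:trunc} are the classical
arguments of De Giorgi--Stampacchia and of Caccioppoli
(see~\cite{LU}), and descent by convex majorants is a familiar device
in optimization.
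For Sobolev multipliers see~\cite{MS}; Poincar\'e inequalities with
weight $|\nabla u|^{p-2}$, derived from the equation in a different
way, appear in~\cite{DS}.
At infinity we follow the strategy of~\cite{Pe,CD,DL,CDV}, but we prove
directly the little that is needed.
\end{rem}
\begin{rem}
The paper~\cite{CDV} also estimates the critical groups of more general
functionals at arbitrary critical points.
Those results are neither used nor reproved here.
\end{rem}

The local results are stated in Section~\ref{sect:local} and proved in
Sections~\ref{sect:aux}--\ref{sect:prooflocal}.
Theorems~\ref{thm:nonres} and~\ref{thm:res} are deduced in
Section~\ref{sect:main}.


\section{Homological estimates at the origin}
\label{sect:local}
We use singular homology and cohomology with coefficients in $\Z_2$.
Reduced homology is that of the augmented complex, so that
$\rH_{-1}(A)\neq0$ exactly when $A$ is empty.
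The letter $C$ denotes positive constants, and
\[
S=\{u\in X: f(u)<0\}\,,\qquad B_r=\{u\in X:\|u\|<r\}\,.
\]
Until Section~\ref{sect:main} we only need that $g\in C^1(\R)$,
$g(0)=0$ and $|g(s)|\leq C(1+|s|^{p-1})$.
\begin{thm}
\label{thm:local}
Let $m\geq0$ be an integer outside $[m(f,0),m^*(f,0)]$.
Then, for some $r>0$, the map
$\rH_{m-1}(S\cap B_r)\to\rH_{m-1}(S)$ induced by inclusion is zero.
\end{thm}
The proof passes through the following space.
\begin{defn}
Let $Y$ be the normed space of the functions $u\in X$ for which
\[
\|u\|_Y=\|u\|_\infty+\sup\left\{\|\varphi\nabla u\|_p:\
\varphi\in C^1(\R^N),\ \|\varphi\|_p^p+\|\nabla\varphi\|_p^p\leq1\right\}
\]
is finite, all norms being taken on $\Omega$.
\end{defn}
Clearly $C_c^\infty(\Omega)\subseteq Y$.
A constant $\varphi$ shows that $Y$ is continuously embedded in $X$.
By density and Fatou's lemma,
\begin{equation}
\label{eq:mult}
\int_\Omega|\nabla u|^p|\varphi|^p\,dx\leq
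\|u\|_Y^p\left(\|\varphi\|_p^p+\|\varphi\|^p\right)
\qquad\text{for $u\in Y$, $\varphi\in X$}\,.
\end{equation}
In the next two statements, $S\cap K$ carries the topology of $Y$.
\begin{prop}
\label{prop:push}
For every neighborhood $K$ of $0$ in $Y$ there are $r>0$ and a
continuous map $T:S\cap B_r\to S\cap K$ which, as a map into $S$, is
homotopic to the inclusion.
\end{prop}
\begin{prop}
\label{prop:Y}
Let $m\geq0$ be an integer outside $[m(f,0),m^*(f,0)]$.
Then $\rH_{m-1}(S\cap K)=0$ for some neighborhood $K$ of $0$ in $Y$.
\end{prop}


\section{Some auxiliary results}
\label{sect:aux}
In this section $Y$ may be any normed space and $f:Y\to\R$ any
continuous function with $f(0)=0$.
Let $U$ be an open ball centered at $0$.
We say that $f$ is convex in $U$ \emph{along} a subspace $W$ if it is
convex on every set $U\cap(u+W)$, and similarly for strict concavity.
\begin{lem}
\label{lem:convex}
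If $f$ is convex in $U$ along a closed subspace $W$ of finite
codimension $k$, then $\rH_j(U\cap\{f<0\})=0$ for $j\geq k$.
\end{lem}
\begin{proof}
Let $A=U\cap\{f<0\}$, let $P:Y\to\R^k$ be a continuous linear
surjection with kernel $W$, and let $J$ be a linear right inverse of $P$.
For $u\in A$, the section $y\mapsto u+J(y-Pu)$ of $P$ takes values in
$A$ for $y$ near $Pu$. Hence $P(A)$ is open.
Since the fibers of $P|_A$ are convex, a partition of unity combines
these local sections into a continuous section $s:P(A)\to A$, and
$s\circ P$ is linearly homotopic in $A$ to the identity.
So $A$ is homotopy equivalent to an open subset of $\R^k$.
Such a set has no reduced homology in degrees $j\geq k$
(see~\cite[Proposition~3.29]{Ha}; the case $k=0$ is trivial).
\end{proof}
The second lemma is a variant of~\cite[Theorem~3.1]{La}.
\begin{lem}
\label{lem:concave}
Let $f$ be strictly concave in $U$ along a subspace $V$ of finite
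dimension $k\geq1$, with $f\leq0$ on $U\cap V$.
Then $0$ has a neighborhood $K$ such that $\rH_j(K\cap\{f<0\})=0$ for
$j\leq k-2$.
\end{lem}
\begin{proof}
Let $Z$ be a topological complement of $V$.
Take a closed ball $D\subseteq V$ and an open ball $B\subseteq Z$, both
centered at $0$, with $K=D+B\subseteq U$.
Strict concavity gives $f<0$ on $\partial D$. After shrinking $B$,
\[
f(v+z)<\min\{0,f(z)\}\qquad\text{for $v\in\partial D$, $z\in B$}\,.
\]
Thus $f(\cdot+z)$ has a unique maximum point $\vartheta(z)$ in $D$, and
this point is interior.
The map $\vartheta$ is continuous, by uniqueness and the compactness of $D$.
If $|\cdot|$ is the norm on $V$ with unit ball $D$, then
\[
h(v,z)=v+(1-|v|)\vartheta(z)+z
\]
is a continuous bijection of $D\times B$ onto $K$.
Its inverse is continuous, again because $D$ is compact.
By concavity, $t\mapsto f(h(tv,z))$ is decreasing on $[0,1]$ for every
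$v\in\partial D$.

Let $A=\{f\circ h<0\}$ and $A_0=\{(v,z)\in A:v\neq0\}$.
Moving $v$ radially outwards deforms $A_0$ onto $\partial D\times B$.
Hence $\rH_j(A_0)=0$ for $j\leq k-2$.
Moreover $A=A_0\cup(D\times O)$, where $O=\{z\in B:(0,z)\in A\}$ is open.
By excision and the K\"unneth formula,
\[
H_j(A,A_0)\cong H_j\bigl(D\times O,(D\setminus\{0\})\times O\bigr)
\cong H_{j-k}(O)=0\qquad\text{for $j<k$}\,.
\]
The exact sequence of the pair $(A,A_0)$ gives the conclusion.
\end{proof}


\section{Truncation and minimization}
\label{sect:trunc}
Fix $b(s)=C(1+|s|^{p-1})$, with $C$ so large that $|g(t)|\leq b(s)$
whenever $|t|\leq1+|s|$. For $u,v\in X$ define
\[
F(u,v)=\int_\Omega\bigl[\Psi(\nabla v)-G(u)+b(u)\,|v-u|\bigr]\,dx\,.
\]
The function $F$ is continuous, it is convex in $v$, and $F(u,u)=f(u)$.
If $\|v\|_\infty\leq1$ and $u_t=(1-t)u+tv$ with $0\leq t\leq1$, then
$|G(u_t)-G(u)|\leq b(u)|u_t-u|$. Therefore
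\begin{equation}
\label{eq:major}
f(u_t)\leq F(u,u_t)\leq(1-t)f(u)+tF(u,v)\,.
\end{equation}
\begin{lem}
\label{lem:select}
Let $A\subseteq S$, and let $K$ be a convex subset of
$\{v\in X:\|v\|_\infty\leq1\}$.
Suppose that for each $u\in A$ there is $v\in K$ with $F(u,v)\leq f(u)$.
Then the inclusion $A\to S$ is homotopic to a map $T:A\to S\cap K$.
If $K\subseteq Y$, then $T$ is also continuous into $Y$.
\end{lem}
\begin{proof}
The sets $\{u\in A:F(u,v)<0\}$, with $v\in K$, form an open cover
of~$A$.
Let $(\chi_v)$ be a locally finite partition of unity subordinate to
it, and put $Tu=\sum_v\chi_v(u)\,v\in K$.
The sum is locally finite, which gives the continuity statements.
By convexity $F(u,Tu)<0$, so the segment from $u$ to $Tu$ lies in $S$
by~\eqref{eq:major}.
\end{proof}
We now verify the hypothesis of this lemma in two situations.
\begin{lem}
\label{lem:trunc}
For every $\delta\in\,]0,1]$ there is $r>0$ such that each $u\in B_r$
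admits $v\in X$ with $\|v\|_\infty\leq\delta$ and $F(u,v)\leq f(u)$.
\end{lem}
\begin{proof}
For $k>0$ put
\[
v_k=\max\{-k,\min\{u,k\}\}\,,\qquad z_k=(|u|-k)^+=|u-v_k|\,,
\]
and let $\mu(k)$ be the measure of $\{|u|>k\}$.
Suppose that $F(u,v_k)>f(u)$ for all $k\in[\delta/2,\delta]$, that is,
\[
\int_\Omega\Psi(\nabla z_k)\,dx<\int_\Omega b(u)z_k\,dx\,.
\]
In particular $z_k\neq0$.
On $\{|u|>k\}$ we have $b(u)z_k\leq C(1+z_k^p)$ and
$|\nabla z_k|^p\leq p\Psi(\nabla z_k)+\kappa^p$.
The Poincar\'e inequality for functions vanishing outside a set of
measure $\mu(k)$ then gives
\[
\|z_k\|_p^p\leq C\mu(k)^{\frac pN}\|\nabla z_k\|_p^p
\leq C\mu(k)^{\frac pN}\left(\mu(k)+\|z_k\|_p^p\right)\,,
\]
with constants independent of $u$ and $k$.
Since $\mu(k)\leq2\|u\|_1/\delta$, the last term can be absorbed if $r$
is small. By H\"older's inequality,
\[
y(k):=\|z_k\|_1\leq C\mu(k)^{1+\frac1N}\,.
\]
Now $y(k)=\int_k^\infty\mu(t)\,dt$ is positive and Lipschitz on
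$[\delta/2,\delta]$, with $y'=-\mu$ a.e.
Hence $\bigl(y^{1/(N+1)}\bigr)'\leq-1/C$ a.e.\ on this interval, and
\[
\|u\|_1\geq y(\delta/2)\geq\left(\frac{\delta}{2C}\right)^{N+1}\,.
\]
This is impossible for small $r$, so one of the functions $v_k$ has the
required properties.
\end{proof}
\begin{lem}
\label{lem:min}
For every $\eps>0$ there is $\delta\in\,]0,1]$ such that each $u\in X$
with $\|u\|_\infty\leq\delta$ admits $v\in Y$ with $\|v\|_Y\leq\eps$ and
$F(u,v)\leq f(u)$.
\end{lem}
\begin{proof}
The functional $F(u,\cdot)$ is convex, continuous and coercive.
Let $v$ minimize it on $\{v\in X:\|v\|_\infty\leq\delta\}$.
Then $F(u,v)\leq F(u,u)=f(u)$.

Let $\varphi\in C^1(\R^N)$ with
$\|\varphi\|_p^p+\|\nabla\varphi\|_p^p\leq1$, and set
$I=\|\varphi\nabla v\|_p^p<\infty$.
The function $(1-t|\varphi|^p)v$ is a competitor for small $t>0$.
The triangle inequality and the limit $t\to0$ yield
\[
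\int_\Omega\nabla\Psi(\nabla v)\cdot\nabla\bigl(|\varphi|^pv\bigr)\,dx
\leq\int_\Omega b(u)\,|\varphi|^p|v|\,dx\leq C\delta\,.
\]
Since $|\nabla\Psi(\xi)|\leq C(1+|\xi|^{p-1})$, Young's inequality gives
\begin{align*}
\int_\Omega|\varphi|^p\,\nabla\Psi(\nabla v)\cdot\nabla v\,dx
&\leq C\delta+C\delta\int_\Omega
\bigl(1+|\nabla v|^{p-1}\bigr)|\varphi|^{p-1}|\nabla\varphi|\,dx\\
&\leq C\delta\,(1+I)\,.
\end{align*}
For each $\eta\in\,]0,1/2]$ there is $C_\eta$ such that
$|\xi|^p\leq\eta+C_\eta\nabla\Psi(\xi)\cdot\xi$ on $\R^N$. Thus
\[
I\leq\eta+C_\eta C\delta\,(1+I)\,.
\]
If $C_\eta C\delta\leq\eta$, it follows that $I\leq4\eta$, whence
$\|v\|_Y\leq\delta+(4\eta)^{1/p}$.
It remains to choose first $\eta$ and then $\delta$ small.
\end{proof}


\section{Proof of the results of Section~\ref{sect:local}}
\label{sect:prooflocal}
\begin{proof}[Proof of Proposition~\ref{prop:push}]
Choose $\eps\in\,]0,1]$ so that $K_2=\{v\in Y:\|v\|_Y\leq\eps\}$ lies in $K$.
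Take $\delta$ from Lemma~\ref{lem:min}, then $r$ from
Lemma~\ref{lem:trunc}, and let $K_1=\{v\in X:\|v\|_\infty\leq\delta\}$.
Lemma~\ref{lem:select} provides maps
\[
S\cap B_r\longrightarrow S\cap K_1\longrightarrow S\cap K_2\,,
\]
each homotopic in $S$ to the inclusion, the second one continuous
into~$Y$. Let $T$ be their composition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
If $\kappa=0$ and $p<2$, then $m\geq1$.
Since $|G(s)|\leq Cs^2$ for $|s|\leq1$, we have
\[
f(u)\geq\left(\frac{\lambda_1}{p}-C\|u\|_\infty^{2-p}\right)\|u\|_p^p\geq0
\]
on a neighborhood $K$ of $0$ in $Y$.
So $S\cap K$ is empty and the assertion holds.

From now on let $\kappa>0$ or $p\geq2$. For $u,w\in Y$ set
\[
Q_u(w)=\int_\Omega\Psi''(\nabla u)[\nabla w]^2\,dx
-\int_\Omega g'(u)w^2\,dx\ \in\ ]-\infty,+\infty]\,.
\]
As $\Psi''\geq0$, Tonelli's theorem gives
\begin{equation}
\label{eq:second}
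\langle f'(u+w)-f'(u),w\rangle=\int_0^1Q_{u+tw}(w)\,dt\,.
\end{equation}

\smallskip
\emph{The case $m<m(f,0)$.}
By density, $Q_0$ is negative definite on a subspace
$V\subseteq C_c^\infty(\Omega)$ of dimension $m+1$.
As $u\to0$ in $Y$, we have $g'(u)\to g'(0)$ uniformly.
We also have $\Psi''(\nabla u)\to\nu\,\mathrm{Id}$ in $L^1$, because
$\Psi''$ is continuous and $|\Psi''(\xi)|\leq C(1+|\xi|^p)$.
Hence $Q_u$ is negative definite on $V$ for all $u$ in a ball $U$ of $Y$
centered at~$0$.
By~\eqref{eq:second}, $f$ is strictly concave in $U$ along $V$.
Since $f'(0)=0$, it follows that $f\leq0$ on $U\cap V$.
Now apply Lemma~\ref{lem:concave} with $k=m+1$.

\smallskip
\emph{The case $m>m^*(f,0)$.}
There are a subspace $E\subseteq L^2(\Omega)$ of dimension $m^*(f,0)$
and a number $\beta>g'(0)$ such that
\begin{equation}
\label{eq:gap}
\nu\|\nabla w\|_2^2\geq\beta\|w\|_2^2
\qquad\text{for $w\in W^{1,2}_0(\Omega)\cap E^\perp$}\,,
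\end{equation}
where orthogonality is meant in $L^2(\Omega)$.
Indeed, if $\nu>0$, let $E$ be spanned by the Dirichlet eigenfunctions
of $-\nu\Delta$ with eigenvalue at most $g'(0)$.
If $\nu=0$, the finiteness of $m^*(f,0)$ forces $g'(0)<0$, and we take
$E=\{0\}$ and $\beta=0$.

The subspace $W=Y\cap E^\perp$ is closed in $Y$ and has codimension at
most $m-1$.
By~\eqref{eq:second} and Lemma~\ref{lem:convex}, it suffices to prove
that $Q_u\geq0$ on $W$ for all $u$ near $0$ in $Y$.
We argue by contradiction, as in~\cite[Lemma~4.4]{CDV}; the gradient
bound assumed there will be replaced by~\eqref{eq:mult}.

Suppose that $u_n\to0$ in $Y$, $w_n\in W$, $\|w_n\|_2=1$ and
$Q_{u_n}(w_n)<0$.
If $\omega_n(x)$ is the least eigenvalue of $\Psi''(\nabla u_n(x))$, then
\begin{equation}
\label{eq:energy}
\limsup_n\int_\Omega\omega_n|\nabla w_n|^2\,dx\leq g'(0)<\beta\,.
\end{equation}
For $p\geq2$ we have $\omega_n\geq\nu$ and $w_n\in W^{1,2}_0(\Omega)$,
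which already contradicts~\eqref{eq:gap}.

Let $p<2$, so that $\kappa>0$.
With $\varrho_n=(\kappa^2+|\nabla u_n|^2)^{1/2}$, we have
\begin{equation}
\label{eq:omega}
\omega_n=\varrho_n^{p-4}\left(\kappa^2+(p-1)|\nabla u_n|^2\right)
\geq(p-1)\varrho_n^{p-2}\,.
\end{equation}
Since $w_n$ is a bounded function, $\varphi_n=|w_n|^{2/p}$ belongs to
$X$, and $\|\varphi_n\|_p=1$. Young's inequality gives
\[
\left(\frac p2\right)^p|\nabla\varphi_n|^p
=\left(\varrho_n^{p-2}|\nabla w_n|^2\right)^{\frac p2}
\left(\varrho_n^pw_n^2\right)^{1-\frac p2}
\leq\varrho_n^{p-2}|\nabla w_n|^2
+\left(\kappa^p+|\nabla u_n|^p\right)\varphi_n^p\,.
\]
We integrate and use~\eqref{eq:energy}, \eqref{eq:omega}
and~\eqref{eq:mult} to obtain
\[
\|\varphi_n\|^p\leq C+C\|u_n\|_Y^p\left(1+\|\varphi_n\|^p\right)\,.
\]
Hence $(\varphi_n)$ is bounded in $X$.
By Rellich's theorem, $w_n^2=\varphi_n^p$ converges in $L^1(\Omega)$
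along a subsequence.

We may also assume that $\zeta_n=\omega_n^{1/2}\nabla w_n$ converges
weakly in $L^2$ to some $\zeta$, and $\|\zeta\|_2^2<\beta$
by~\eqref{eq:energy}.
Since $\nabla u_n\to0$ in $L^p$, formula~\eqref{eq:omega} shows that
$\omega_n^{-1/2}\to\nu^{-1/2}$ in $L^{2p/(2-p)}$.
By H\"older's inequality, $\nabla w_n=\omega_n^{-1/2}\zeta_n$ converges
weakly in $L^p$ to $\nu^{-1/2}\zeta$.
So a subsequence of $(w_n)$ converges weakly in $X$ and a.e.\ to some
$w$ with $\nu\|\nabla w\|_2^2<\beta$.
As $(w_n^2)$ converges in $L^1$, Vitali's theorem gives $w_n\to w$ in
$L^2$. Thus $\|w\|_2=1$ and $w\in E^\perp$.
Finally, $w\in W^{1,2}(\Omega)$ has zero trace, so that
$w\in W^{1,2}_0(\Omega)$; this is the only use of the regularity of
$\partial\Omega$.
We have again contradicted~\eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $K$ from Proposition~\ref{prop:Y} and then $r$ from
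Proposition~\ref{prop:push}.
The map in question factors through $\rH_{m-1}(S\cap K)=0$.
\end{proof}


\section{Proof of the main results}
\label{sect:main}
We now assume the hypotheses of Theorem~\ref{thm:nonres} or those of
Theorem~\ref{thm:res}, and we write $m=m_\infty$ and
$\Gamma(s)=pG(s)-g(s)s$.
In all cases $\lambda_m\leq\lambda\leq\lambda_{m+1}$.
Equality can hold on the left only under $(b_+)$, and on the right only
under $(b_-)$.

We begin with the Cerami condition, which is checked essentially as
in~\cite[Section~7]{CDV}.
\begin{lem}
\label{lem:cerami}
If $(f(u_n))$ is bounded and $(1+\|u_n\|)\|f'(u_n)\|\to0$, then $(u_n)$
has a convergent subsequence.
\end{lem}
\begin{proof}
Put $t_n=1+\|u_n\|$, $z_n=u_n/t_n$ and $\kappa_n=\kappa/t_n$.
Along a subsequence, $t_n\to t\in[1,+\infty]$, and $z_n\to z$ weakly in
$X$, strongly in $L^p$ and a.e.
Uniformly for $v$ in bounded subsets of $X$,
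\begin{equation}
\label{eq:scaled}
\int_\Omega(\kappa_n^2+|\nabla z_n|^2)^{\frac{p-2}2}
\nabla z_n\cdot\nabla v\,dx-\int_\Omega t_n^{1-p}g(u_n)v\,dx\to0\,.
\end{equation}
Take $v=z-z_n$.
Since $t_n^{1-p}g(u_n)$ is bounded in $L^{p'}$, convexity gives
\[
\int_\Omega(\kappa_n^2+|\nabla z_n|^2)^{\frac p2}\,dx\leq
\int_\Omega(\kappa_n^2+|\nabla z|^2)^{\frac p2}\,dx+o(1)\,.
\]
The space $L^p(\Omega;\R^{N+1})$ is uniformly convex, so the weakly
convergent sequence $(\kappa_n,\nabla z_n)$ converges strongly.
If $t<\infty$, we are done.

Suppose that $t=\infty$. Then $\|z\|=1$, and $(a)$ and~\eqref{eq:scaled}
give $-\Delta_pz=\lambda|z|^{p-2}z$.
This is excluded in Theorem~\ref{thm:nonres}.
Under $(b_\pm)$, Fatou's lemma gives
$\int_\Omega\Gamma(u_n)\,dx\to\pm\infty$, because $|u_n|\to\infty$
a.e.\ on $\{z\neq0\}$.
On the other hand, $pf(u_n)-\langle f'(u_n),u_n\rangle$ is bounded,
that is,
\[
\int_\Omega\Gamma(u_n)\,dx=\int_\Omega
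\left[\kappa^2(\kappa^2+|\nabla u_n|^2)^{\frac{p-2}2}-\kappa^p\right]dx
+O(1)\,,
\]
where the bracket is $0$ if $\kappa=0$.
The bracket is always at least $-\kappa^p$, and it is nonpositive under
$(b_+)$. In both cases we reach a contradiction.
\end{proof}

Let us recall the definition of the index~\cite{FR}.
For a symmetric set $A\subseteq X\setminus\{0\}$, let
$e_A\in H^1(A/\Z_2)$ be the characteristic class of the double covering
$\pi:A\to A/\Z_2$.
Then $\idx(A)\geq k$ means that $e_A^{k-1}\neq0$.
The index does not decrease under odd continuous maps.
It is defined with \v Cech cohomology, which agrees with singular
cohomology on the locally contractible sets used below.
We shall use the exact Gysin sequence~\cite[\S12]{MiS}
\begin{equation}
\label{eq:gysin}
H^j(A/\Z_2)\xrightarrow{\ \pi^*\ }H^j(A)\xrightarrow{\ \tau\ }
H^j(A/\Z_2)\xrightarrow{\ \cup\,e_A\ }H^{j+1}(A/\Z_2)\,,
\end{equation}
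which is natural with respect to inclusions.
\begin{prop}
\label{prop:infty}
There is $c<0$ such that $\rH_{m-1}(\{f<c\})\neq0$.
\end{prop}
\begin{proof}
Let $L(s)=G(s)-\lambda|s|^p/p$.
By $(a)$ we have $L(s)=o(|s|^p)$ at infinity.
Integrating the derivative of $t\mapsto t^{-p}L(ts)$, we find
\[
L(s)=\int_1^\infty\Gamma(ts)\,t^{-p-1}\,dt\,.
\]
Thus $(b_\pm)$ implies that $L(s)\to\pm\infty$ as $|s|\to\infty$
(compare~\cite[Proposition~7.3]{CDV}). Write
\begin{gather*}
f(u)=\frac1p\left(\|u\|^p-\lambda\|u\|_p^p\right)+R(u)\,,\\
R(u)=\int_\Omega\left[\Psi(\nabla u)-\frac1p|\nabla u|^p-L(u)\right]dx\,.
\end{gather*}
For each $\eps>0$ we have $|R(u)|\leq\eps\|u\|^p+C_\eps$.
Consider the open symmetric cones
$X_\alpha=\{u\in X:\|u\|^p<\alpha\|u\|_p^p\}$ and their radial retracts
$M_\alpha=X_\alpha\cap M$. Set $B=X_{\lambda_{m+1}}$.

The functional $f$ is bounded below on $X\setminus B$.
If $\lambda<\lambda_{m+1}$, this follows from the estimate of $R$.
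If $\lambda=\lambda_{m+1}$, then $(b_-)$ holds and $R$ is bounded below.
So we can fix $c<0$ with $\{f<c\}\subseteq B$.
For $m=0$ the set $B$ is empty and the proof is complete.

Let $m\geq1$. We claim that there are $\alpha>\lambda_m$ and $t>0$ with
\begin{equation}
\label{eq:sandwich}
A:=tM_\alpha\subseteq\{f<c\}\subseteq B\,.
\end{equation}
If $\lambda>\lambda_m$, take $\alpha\in\,]\lambda_m,\lambda[$ and $t$
large.
If $\lambda=\lambda_m$, then $(b_+)$ holds, whence
$\Psi(\xi)\leq|\xi|^p/p$ and
\[
f(tu)\leq\frac{t^p}p(\alpha-\lambda)-\int_\Omega L(tu)\,dx
\qquad\text{for $u\in M_\alpha$}\,.
\]
Every sequence in $M_{\lambda+1}$ has a subsequence converging a.e.\ to
a nonzero function.
By Fatou's lemma, the last integral therefore tends to $+\infty$ with
$t$, uniformly on $M_{\lambda+1}$.
We obtain~\eqref{eq:sandwich} by choosing first $t$ large and then
$\alpha\in\,]\lambda,\lambda+1]$ close to~$\lambda$.

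The definition of $\lambda_m$ gives $e_A^{m-1}\neq0$.
The definition of $\lambda_{m+1}$ gives $e_{X_\beta}^m=0$ for every
$\beta<\lambda_{m+1}$.
Each singular cycle of $B/\Z_2$ lies in one of the sets $X_\beta/\Z_2$,
by compactness.
So $e_B^m$ vanishes on all cycles, and $e_B^m=0$.
By~\eqref{eq:gysin} there is $\gamma\in H^{m-1}(B)$ with
$\tau\gamma=e_B^{m-1}$.
Then $\tau(\gamma|_A)=e_A^{m-1}\neq0$, so $\gamma|_A$ is not in the
image of $\pi^*$.
In particular it is nonzero in reduced cohomology, also when $m=1$.
By~\eqref{eq:sandwich}, the same is true of the restriction of $\gamma$
to $\{f<c\}$.
Since $\Z_2$ is a field, the assertion follows.
\end{proof}

The last ingredient is a standard deformation argument.
\begin{lem}
\label{lem:flow}
Suppose that $0$ is the only critical point of $f$, and let $c<0<r$.
Then, in every degree, $\rH_j(\{f<c\})\to\rH_j(S)$ is injective and
$\rH_j(S\cap B_r)\to\rH_j(S)$ is surjective.
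\end{lem}
\begin{proof}
Normalizing a pseudo-gradient field~\cite[Appendix~A]{Ra}, we get a
locally Lipschitz field $\xi$ on $X\setminus\{0\}$ with
\[
\|\xi(u)\|=\|u\|\,,\qquad
\langle f'(u),\xi(u)\rangle\geq\tfrac12\|u\|\,\|f'(u)\|\,.
\]
The flow $\eta_t$ of $-\xi$ satisfies
$e^{-t}\|u\|\leq\|\eta_t(u)\|\leq e^t\|u\|$ for $t\geq0$.
So it is global, and it extends continuously by $\eta_t(0)=0$.
It does not increase $f$.
By Lemma~\ref{lem:cerami}, for all $\varrho,\ell>0$ it decreases $f$ at
a rate at least $d(\varrho,\ell)>0$ on the set
$\{\|u\|\geq\varrho,\ |f(u)|\leq\ell\}$.
If $0\notin[\alpha,\beta]$, then $f^{-1}([\alpha,\beta])$ lies in such a
set, and therefore
\begin{equation}
\label{eq:down}
\eta_t(\{f\leq\beta\})\subseteq\{f<\alpha\}\qquad\text{for large $t$}\,.
\end{equation}
In particular, the flow carries every compact subset of $S$ into
$\{f<c\}$.
A cycle of $\{f<c\}$ which bounds in $S$ thus bounds in $\{f<c\}$.
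This proves injectivity.

Next let $\eps=\min\{1,d(r/e,1)\}$.
We claim that $\eta_1(\{f<\eps\})\subseteq S\cup B_r$.
Indeed, if $f(u)<\eps$ and $\eta_1(u)\notin S\cup B_r$, then
$\|\eta_t(u)\|\geq r/e$ and $0\leq f(\eta_t(u))<1$ for $0\leq t\leq1$.
This gives $f(\eta_1(u))\leq f(u)-\eps<0$, which is absurd.
Together with~\eqref{eq:down}, the claim shows that the flow carries
every compact subset of $X$ into $S\cup B_r$.
Every reduced cycle of $S$ bounds in $X$, hence in $S\cup B_r$.
Since $B_r$ is contractible, the Mayer--Vietoris sequence
\[
\rH_j(S\cap B_r)\longrightarrow\rH_j(S)\longrightarrow\rH_j(S\cup B_r)
\]
is exact, and surjectivity follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:nonres} and~\ref{thm:res}]
Suppose that $0$ is the only critical point of $f$.
By Proposition~\ref{prop:infty} and Lemma~\ref{lem:flow}, for every
$r>0$ the map
\[
\rH_{m_\infty-1}(S\cap B_r)\longrightarrow\rH_{m_\infty-1}(S)
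\]
is a surjection onto a nonzero group.
Since $m_\infty\notin[m(f,0),m^*(f,0)]$, this contradicts
Theorem~\ref{thm:local}.
\end{proof}


\end{document}
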